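# A short proof that the Lee–Bras-Amorós–O'Sullivan decoder reaches half the order bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Bras-Amorós and O'Sullivan gave an interpolation decoder for plane algebraic geometry codes and proved that it corrects every error of weight less than half the order bound. We reprove this theorem for the same algorithm and the same radius, without Gröbner basis theory or error locators. We substitute the message into the decoder's polynomials. This gives functions that vanish outside the error positions, and each unit of weight cast for a wrong value gives one more linearly independent evaluation vector. The number of errors therefore bounds the wrong votes directly.

## 1. Previous work and what is new

The theorem is Proposition 12 of Lee, Bras-Amorós and O'Sullivan [1], where it rests on eleven earlier numbered statements. That proof has three parts:

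1. It shows that the decoder maintains a Gröbner basis of an interpolation module.
2. It compares this basis with a Gröbner basis of the error-locator ideal, once after a hypothetical correct guess and once after a hypothetical wrong guess.
3. It combines the resulting inequalities by means of three dimension formulas.

The simplest later analysis I know is Lee's [2], for a variant that uses Gröbner bases over the coordinate ring. It compares the sizes of the footprints produced by correct and wrong guesses. It still needs the Gröbner property, the locator ideal and the dimension formulas. It also needs a semigroup identity and a disjointness argument that converts footprints into votes. The extensions to general curves [3, 4] also use Gröbner bases. A different algorithm, Feng–Rao decoding applied to a dual description of the code, reaches the same radius [5].

**What is new** is the proof; the algorithm and the theorem are those of [1]. The new step is to bound the weight of the wrong votes by evaluating the decoder's current polynomials at the message, which gives inequality (4) below. As a result:

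- We never need to know that the polynomials generate the interpolation module, or that their degrees are minimal.
- The locator ideal does not appear, nor do the dimension formulas for it and for the interpolation module.
- No hypothetical guess is analysed.

What remains is a three-sentence independence lemma, a degree check on one update, and two inequalities. No outside result is used.

Three ideas are borrowed. Bounding the total vote from below and the wrong vote from above is the pattern of Feng–Rao majority voting [6, 7], as presented in [8, §6]. Lemma 1 is the argument behind the Andersen–Geil distance bound [9]. Substituting the message into an interpolation polynomial is standard in list decoding [10], where one shows that the result is zero. Here the results are nonzero, and we count them.

## 2. The code, the decoder and the theorem

### The code

Let $\mathbb F$ be a field, let $a,b$ be coprime positive integers, and let

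$$R=\mathbb F[x,y]\Big/\Big(y^a+\kappa x^b+\sum_{ak+bj<ab}\kappa_{kj}x^ky^j\Big),\qquad \kappa\ne0 .$$

The monomials $x^ky^j$ with $0\le j<a$ form a basis of $R$. Their *degrees* $ak+bj$ are distinct and form a semigroup $S$. Write $\varphi_s$ for the basis monomial of degree $s\in S$.

For nonzero $p\in R$, let $\delta(p)$ and $\operatorname{lc}(p)$ be the degree and the coefficient of its highest term. Put $\delta(0)=-\infty$. The curve equation replaces $y^a$ by $-\kappa x^b$ plus terms of lower degree, and multiplication by $x$ takes basis monomials to basis monomials. Hence

$$\delta(pq)=\delta(p)+\delta(q),\qquad \operatorname{lc}(xp)=\operatorname{lc}(p).\tag{1}$$

Let $P_1,\dots,P_n$ be distinct affine rational points of the curve, and put $\operatorname{ev}(p)=(p(P_1),\dots,p(P_n))$. By Lagrange interpolation, $\operatorname{ev}:R\to\mathbb F^n$ is onto.

Fix $0\le u<n$ and put $S_u=\{s\in S:s\le u\}$. A message $(\omega_s)_{s\in S_u}$ is sent as $\operatorname{ev}(m)$, where

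$$m=\sum_{s\in S_u}\omega_s\varphi_s .$$

The received word is $v=\operatorname{ev}(m)+e$, and $t$ is the Hamming weight of $e$.

From now on, the indices $i,j$ run over $\{0,\dots,a-1\}$, and $c^+=\max(c,0)$. Among the nonzero elements of $\ker(\operatorname{ev})$ whose degree is congruent to $bj$ modulo $a$, choose one of least degree and call it $\eta_j$. Such elements exist, for example $y^j\prod_k(x-x(P_k))$.

Given an integer $s$, define the permutation $i\mapsto i'$ by $bi'\equiv bi+s\pmod a$. The *order bound* $d_u$ is defined by

$$\nu(s)=\sum_i\Big(\frac{\delta(\eta_{i'})-bi-s}{a}\Big)^{+},\qquad d_u=\min_{s\in S_u}\nu(s).\tag{2}$$

### The decoder

The decoder stores $2a$ polynomials in $R[z]$,

$$f_i=A_iz+B_i,\qquad g_i=C_iz+D_i\qquad(A_i,B_i,C_i,D_i\in R).$$

It finds $h\in R$ with $\operatorname{ev}(h)=v$ and starts from $f_i=y^i(z-h)$ and $g_i=\eta_i$. With $N=\max(\delta(h),u)$, it performs the following round for $s=N,N-1,\dots,0$.

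**Pairing.** Pair $f_i$ with $g_{i'}$, and put $c_i=\big(\delta(D_{i'})-\delta(A_i)-s\big)/a$.

**Voting** (only if $s\in S_u$). Each index $i$ votes, with weight $c_i^+$, for the unique $w\in\mathbb F$ such that

$$\delta\big(f_i(w\varphi_s)\big)<\delta(A_i)+s .$$

Let $w_s$ be a value of greatest total weight. Substitute $z+w_s\varphi_s$ for $z$ in all $2a$ polynomials.

**Rebasing.** For each $i$ that now has $\delta(B_i)=\delta(A_i)+s$, put $\lambda=\operatorname{lc}(B_i)/\operatorname{lc}(D_{i'})$ and replace

$$(f_i,\ g_{i'})\ \longleftarrow\ \begin{cases}(f_i-\lambda x^{-c_i}g_{i'},\ \ g_{i'})&\text{if }c_i\le0,\\[2pt] (x^{c_i}f_i-\lambda g_{i'},\ \ f_i)&\text{if }c_i>0.\end{cases}$$

The output is $(w_s)_{s\in S_u}$. Lemma 2 shows that every step is well defined. This is the algorithm of [1], and Section 5 matches the two notations.

### The theorem

**Theorem.** *We have $d_u\ge n-u$. If $2t<d_u$, then $w_s=\omega_s$ for every $s\in S_u$.*

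*More precisely, let $s\in S_u$ and suppose that all earlier decisions were correct. Then in round $s$ the weight cast for $\omega_s$, minus the weight cast for all other values, is at least $\nu(s)-2t$.*

## 3. Two lemmas

Let $K$ be the ideal of functions in $R$ that vanish at every *error-free* point, that is, at every $P_k$ with $e_k=0$.

**Lemma 1.** *Let $p_0,\dots,p_{a-1}\in K$ satisfy $\delta(p_j)=\delta(\eta_j)-a\ell_j$ with integers $\ell_j\ge0$. Then $\sum_j\ell_j\le t$.*

*Proof.* The functions $x^kp_j$ with $0\le k<\ell_j$ have distinct degrees, and by the minimality of the $\eta_j$ none of these is the degree of an element of $\ker(\operatorname{ev})$. A nontrivial linear combination of the functions has one of these degrees, so their evaluation vectors are linearly independent. All these vectors are supported on the $t$ error positions. ∎

Let $m_s=m-\sum_{r\in S_u,\ r>s}w_r\varphi_r$ be what remains of the message at the start of round $s$. The next lemma holds whether or not the decisions $w_r$ are correct.

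**Lemma 2.** *At the start of round $s$, the following hold for all $i$.*

- **(a)** $\delta(B_i)\le\delta(A_i)+s$ *and* $\delta(C_i)+s<\delta(D_i)$.
- **(b)** $\delta(A_i)=bi+a\alpha_i$ *and* $\delta(D_i)=\delta(\eta_i)-a\beta_i$, *where the $\alpha_i,\beta_i$ are nonnegative integers with* $\sum_i\alpha_i=\sum_i\beta_i$.
- **(c)** $f_i(m_s)\in K$ *and* $g_i(m_s)\in K$.

*Proof.* For $s=N$, statements (a) and (b) hold with $\alpha_i=\beta_i=0$. Statement (c) holds because $\operatorname{ev}(m-h)=-e$ and $\operatorname{ev}(\eta_i)=0$.

Assume the statements at the start of round $s$. By (b), each $c_i$ is an integer. In a voting round, (a) gives $\delta(B_i)\le\delta(A_i\varphi_s)$, so exactly one $w$ removes the term of degree $\delta(A_i)+s$ from $wA_i\varphi_s+B_i$. Thus the round is well defined.

Statement (c) persists, because the substitution matches the identity $m_s=m_{s-1}+w_s\varphi_s$ and rebasing takes $\mathbb F[x]$-linear combinations.

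The substitution adds $w_sA_i\varphi_s$ to $B_i$ and $w_sC_i\varphi_s$ to $D_i$. It therefore preserves (a), $\delta(A_i)$ and $\delta(D_i)$. A pair that is not rebased has $\delta(B_i)<\delta(A_i)+s$, so it already satisfies (a) for $s-1$.

Now let $f_i=Az+B$, $g_{i'}=Cz+D$ be a pair that is rebased, and write $c=c_i$. Then

$$\delta(B)=\delta(A)+s=\delta(D)-ac .$$

In both cases the new $f_i$ is

$$(x^kA-\lambda x^lC)\,z+(x^kB-\lambda x^lD),\qquad k=c^+,\quad l=c^+-c .$$

The functions $x^kB$ and $\lambda x^lD$ have the same degree $M$ and the same leading coefficient. So the new $B_i$ has degree at most $M-1$. Since $\delta(x^lC)<M-s=\delta(x^kA)$, the new $A_i$ has degree $M-s$. Hence the new $f_i$ satisfies (a) for $s-1$, and $\alpha_i$ grows by $c^+$.

The new $g_{i'}$ is $Cz+D$ if $c\le0$, and $Az+B$ if $c>0$. In either case it satisfies (a) for $s-1$, and $\beta_{i'}$ grows by $c^+$. So (b) persists too. ∎

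## 4. Proof of the theorem

Let $s\in S_u$, and suppose that all earlier decisions were correct. Then

$$m_s=\omega_s\varphi_s+(\text{terms of degree}<s).$$

Take the polynomials as they are at the start of round $s$, and put $L=\sum_i\alpha_i=\sum_i\beta_i$. Let $W$ be the total weight of all votes, and let $W'$ be the weight of the votes for values other than $\omega_s$.

**The total weight is large.** By Lemma 2(b),

$$c_i=\frac{\delta(\eta_{i'})-bi-s}{a}-\alpha_i-\beta_{i'} .$$

Since $\alpha_i,\beta_{i'}\ge0$, taking positive parts and summing gives

$$W\ge\nu(s)-2L.\tag{3}$$

**The wrong weight is small.** For each $i$ we choose a function $p_{i'}$, which lies in $K$ by Lemma 2(c).

- If $i$ casts a wrong vote and $c_i>0$, take
$$p_{i'}=f_i(m_s)=f_i(\omega_s\varphi_s)+A_i\cdot(m_s-\omega_s\varphi_s).$$
The first summand has degree exactly $\delta(A_i)+s$, because $i$ did not vote for $\omega_s$. The second has smaller degree. So
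$$\delta(p_{i'})=\delta(A_i)+s=\delta(\eta_{i'})-a(\beta_{i'}+c_i).$$

- Otherwise take $p_{i'}=g_{i'}(m_s)=C_{i'}m_s+D_{i'}$. By Lemma 2(a),
$$\delta(p_{i'})=\delta(D_{i'})=\delta(\eta_{i'})-a\beta_{i'} .$$

Lemma 1 now gives

$$L+W'\le t.\tag{4}$$

**The vote is correct.** By (3) and (4), the correct weight minus the wrong weight is

$$W-2W'\ \ge\ \nu(s)-2(L+W')\ \ge\ \nu(s)-2t .$$

If $2t<d_u$, this is positive, so $w_s=\omega_s$. By descending induction on $s$, the decoder returns the whole message.

**The bound $d_u\ge n-u$.** Let $\Delta$ be the set of integers $bj+ak$ with $k\ge0$ and $bj+ak<\delta(\eta_j)$. Subtracting scalar multiples of the functions $x^k\eta_j$ reduces any element of $R$ to a combination of the $\varphi_r$ with $r\in\Delta$, without changing its evaluation. Since $\operatorname{ev}$ is onto, $|\Delta|\ge n$. Dropping the positive parts in (2) gives, for $s\in S_u$,

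$$\nu(s)\ \ge\ \sum_j\frac{\delta(\eta_j)-bj}{a}-s\ =\ |\Delta|-s\ \ge\ n-u. \qquad ∎$$

## 5. The decoder is that of [1]

The paper [1] expands our coefficients over $\mathbb F[x]$, writing $A_i=\sum_ja_{i,j}y^j$, $B_i=\sum_jb_{i,j}y^j$ and $D_i=\sum_jd_{i,j}y^j$. By Lemma 2(b), the leading terms of $A_i$ and $D_i$ are those of $a_{i,i}y^i$ and $d_{i,i}y^i$. So its $i'$ and $c_i$ are ours.

Its number $b_{i,i'}[x^{k_i}]$ is the coefficient of degree $\delta(A_i)+s$ in $B_i$. So its vote $-b_{i,i'}[x^{k_i}]/\operatorname{lc}(a_{i,i}y^i\varphi_s)$ is ours.

Its quantity $\mu_i(w-w_i)$ is the same coefficient of $B_i$ just before our Rebasing step, in voting and non-voting rounds alike. So its test $w_i\ne w$ is our test $\delta(B_i)=\delta(A_i)+s$, and its multiplier $\mu_i(w-w_i)/\nu^{(s)}_{i'}$ is our $\lambda$.

Finally, [1] starts at $s=\delta(h)$. When $\delta(h)<u$, the skipped outputs are to be read as zero, as [3] makes explicit. Our extra rounds $s>\delta(h)$ have exactly this effect: all votes go to $0$, their total weight is $\nu(s)>0$, and no polynomial changes.

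## 6. Remarks

None of these is needed for the proof.

**The order bound.** Sorting the elements $r\in S$ by residue modulo $a$ turns (2) into

$$\nu(s)=\#\{r\in S:\ r+s\in\Delta\}\qquad(s\in S).$$

So $d_u$ is the order bound of Andersen and Geil [9], as observed in [4]. Lemma 1 also shows that it bounds the minimum distance. Given a nonzero codeword $\operatorname{ev}(p)$ with $\delta(p)=s\le u$, take $e=\operatorname{ev}(p)$, and let $p_{i'}$ be one of $y^ip$ and $\eta_{i'}$ of least degree. The lemma says that the weight of the codeword is at least $\nu(s)$.

**The Gröbner property follows afterwards.** Proposition 11 of [1] says that the stored polynomials form a Gröbner basis, over $\mathbb F[x]$, of the module of all $Az+B$ that vanish on the graph of the current word $\operatorname{ev}(m_s)+e$. The order gives $z$ degree $s$ and breaks ties in favour of $z$.

The polynomials generate this module at the start, because $Az+B=A(z-h)+(Ah+B)$ and the $\eta_j$ generate $\ker(\operatorname{ev})$. The substitution carries each module onto the next, and each rebasing matrix has determinant $1$ or $\lambda\neq0$. So they always generate it. By Lemma 2, their leading terms are $\mathbb F[x]$-multiples of the $2a$ distinct elements $y^iz$ and $y^i$. These cannot cancel in an $\mathbb F[x]$-linear combination, which is the Gröbner property.

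**Both inequalities can be tight.** Consider the worked Hermitian example of [1], with $a=3$, $b=4$, $n=27$ and $t=5$. At $s=16$ the degrees are

$$\delta(A_i)=6,10,8,\qquad \delta(D_i)=27,25,29,\qquad \delta(\eta_i)=27,31,35 .$$

Thus $L=4$ and $\nu(16)=11$. Inequalities (3) and (4) give $W\ge3$ and $W'\le1$. The vote recorded there is two to one.
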